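\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\To}{\Rightarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rel}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\Fat}{\mathrm{F_{at}}}
\newcommand{\PER}{\mathsf{PER}}
\newcommand{\PERo}{\mathsf{PER}^{\circ}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\map}{\mathsf{map}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\triv}{\mathsf{triv}}
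\newcommand{\none}{\mathsf{none}}
\newcommand{\some}{\mathsf{some}}
\newcommand{\NN}{\mathbb N}
\newcommand{\DN}{\mathbf N}

\title{How Parametric is the PER Model?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The model of partial equivalence relations over the natural numbers interprets a polymorphic program as a single algorithm that is correct at every type. Two old questions are whether such algorithms must be parametric in the sense of Reynolds, and how far beyond algebraic data types they must be $\lambda$-definable. We show that at every closed type without negative quantifiers, and so at every ML type, each element of the model is the denotation of a unique long normal form. The model is therefore parametric at these types. One negative quantifier is enough to refute parametricity. Moreover, parametricity still fails once the model is adjusted to validate all dinaturality equations: we exhibit two terms of atomic System F that parametricity identifies and dinaturality does not.
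\end{abstract}

\section{Introduction}

There are two classical ways of saying that a polymorphic program treats all types alike. For Strachey \cite{Strachey} the program is \emph{uniform}: one algorithm serves for all instances of its type. For Reynolds \cite{Reynolds} it is \emph{parametric}: its instances preserve all relations between types. The terms of System F have both properties, but it is the second that one uses to reason about them, since it yields free theorems \cite{Wadler} and representation independence.

Such principles are needed because contextual equivalence cannot be decided. Pistone and Tranchini \cite{PT} showed that this is so even in System $\Fat$ \cite{FF}, where quantifiers are instantiated only with variables. They recall the three usual ways of approximating contextual equivalence, namely extensional models, parametricity and dinaturality, and they apply the last one to $\Fat$. How these three compare is known only in part. This is true even for the best-known extensional model, which is a direct transcription of Strachey's idea.

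At which types, between those of ML and those of full System F, is a uniform algorithm bound to be parametric?

\subparagraph*{The PER Model}
In the model of Girard and Troelstra \cite{Girard,Troelstra}, types are partial equivalence relations (PERs) on $\NN$, programs are indices of partial recursive functions, and $\forall$ is intersection. An element of a polymorphic type may read the code of its arguments, count their computation steps, or run them in parallel. It is thus far from clear that it should behave like a $\lambda$-term.

The question of its parametricity goes back to Bainbridge, Freyd, Scedrov and Scott \cite{BFSS}, who obtained a parametric model by modifying the interpretation of $\forall$. For the unmodified model, Freyd \cite{Freyd} proved that the type of Church numerals contains only the numerals. Hyland, Robinson and Rosolini \cite{HRR} extended this to all \emph{algebraic} types, those that encode free algebras. For arbitrary ML types, definability was obtained by Abramsky and Lenisa \cite{AL} in a different model, whose realizers are partial involutions. As far as we know, neither definability at ML types nor parametricity has been settled for the original model.

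\paragraph*{Contributions}
We consider three properties of a closed type $A$ in the PER model:
\begin{center}
\begin{tabular}{ll}
Definability (Def): & is every element of $A$ the denotation of a term?\\
Parametricity (Par): & is the logical relation at $A$ the equality of $A$?\\
Equality (Eq): & given $t,u:A$, do they have the same denotation?
\end{tabular}
\end{center}
Fig.~\ref{fig:table} collects the answers. Our main theorem is that (Def), and hence (Par), holds at all \emph{positive} types, those in which no quantifier occurs negatively. This covers ML types of every order. The restriction is tight, since (Par) fails at a type with exactly one negative quantifier. Our second main theorem is that dinaturality does not repair this failure. It follows that the free theorems given by dinaturality are strictly weaker than those given by parametricity, already on terms of $\Fat$.

\begin{figure}[t]
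\centering
\begin{tabular}{|c||ccc|}
\hline
 & algebraic types & positive types & all types\\
\hline\hline
Def & yes \cite{HRR} & \textbf{yes} & no$^{*}$\\ \hline
Par & yes \cite{HRR} & \textbf{yes} & \textbf{no, even assuming dinaturality}\\ \hline
Eq & decidable & decidable$^{**}$ & $\boldsymbol{\Sigma^0_2}$\textbf{-hard}\\ \hline
\end{tabular}
\caption{Properties of the PER model, with the results of this paper in bold.
$^{*}$: the type $\Nat\To\Nat$ contains all total recursive functions.
$^{**}$: by Statman's theorem \cite{Statman}.}
\label{fig:table}
\end{figure}

\paragraph*{Plan of the paper}
Section~\ref{sec:pre} defines the model, its logical relations and dinaturality.

\subparagraph*{Changing the Codes}
A uniform algorithm could in principle behave differently on two isomorphic PERs. In Section~\ref{sec:codes} we recall why this cannot happen when both PERs have enough unused codes. We then use the undecidability of the halting problem to remove this hypothesis in the two cases we need.

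\subparagraph*{Definability}
In Section~\ref{sec:def} we run a uniform algorithm on inputs which record their arguments instead of computing with them. These inputs can be read in three PERs. One reading shows that the algorithm has a fixed head variable, another that the arguments of this variable are again uniform, and the last that they determine the behavior of the algorithm. An induction then produces a $\lambda$-term.

\subparagraph*{Failure of Parametricity}
Section~\ref{sec:one} gives a short counterexample with one negative quantifier. It relies on a PER without unused codes, and disappears if such PERs are left out. The counterexample of Section~\ref{sec:din} has a different cause, and survives in a model of all dinaturality equations.

\section{System F and its PER Model}\label{sec:pre}

Types are generated by $A,B::=X\mid A\To B\mid\forall X.A$, with bound variables kept distinct from each other and from free ones. Terms are in Church style, and $\Fat$ consists of the terms whose type applications all have the form $tX$. We put $\bot=\forall Z.Z$ and $\neg A=A\To\bot$. The types $\Bool$ and $\Nat$ and the booleans $\mathbf t,\mathbf f$ are the usual ones. Two closed terms of a closed type $A$ are \emph{contextually equivalent} if no closed term of type $A\To\Bool$ sends them to different booleans.

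\begin{definition}
\emph{Positive} and \emph{negative} types are given by
\[
P::=X\mid N\To P\mid\forall X.P\qquad\qquad N::=X\mid P\To N .
\]
\end{definition}
An ML type $\forall\vec X.A$, with $A$ quantifier-free, is positive. A negative type has the form $P_1\To\dots\To P_k\To Y$. Hence the closed long normal forms (that is, $\beta$-normal and $\eta$-long terms) of a positive type contain no type application.

\subparagraph*{Codes and PERs}
We write $a\,x$ for the value at $x$ of the partial recursive function with index $a$. Asserting that such an expression belongs to a set includes asserting that it is defined. By $\lambda x.E$ we denote the index supplied by the s-m-n theorem. This index is \emph{always defined}, even when $E$ diverges, and it is computable from the parameters of $E$. We fix a computable bijection $\pr{-,-}:\NN^2\to\NN$ with projections $\pi_1,\pi_2$, and we let $K=\{w\mid\text{machine $w$ halts}\}$.

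A PER $R$ is a symmetric and transitive relation on $\NN$, with domain $|R|=\{x\mid x\mathrel Rx\}$. We write $\sim$ for a PER that is clear from the context, and $\DN$ for equality on $\NN$. Let
\[
R\To S=\{(a,b)\mid (a\,x,b\,y)\in S\text{ for all }(x,y)\in R\}.
\]
A \emph{morphism} $R\to S$ is an element of $|R\To S|$, taken up to $R\To S$. When $R\subseteq S$, the code $\id=\lambda x.x$ is a morphism, called an \emph{inclusion}.

An \emph{environment} $\rho$ assigns PERs to the finitely many type variables under consideration. The model $\PER$ is given by
\[
\sem X\rho=\rho(X),\qquad \sem{A\To B}\rho=\sem A\rho\To\sem B\rho,\qquad
\sem{\forall X.A}\rho=\bigcap_R\sem A\rho[X\mapsto R].
\]
A term denotes the code obtained by erasing its types, and we use the same letter for both. This interpretation respects typing and $\beta\eta$-equivalence \cite{Girard,BFSS}. We call a code \emph{valid} for $A$ at $\rho$ if it lies in $|\sem A\rho|$, and \emph{uniform of type $A$} if it is valid for $A$ at every $\rho$.

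\subparagraph*{Parametricity}
A \emph{relation} between PERs $R$ and $S$ is a subset of $|R|\times|S|$ which is closed under $R$ on the left and $S$ on the right. If $r$ assigns to each $X$ a relation between $\rho(X)$ and $\sigma(X)$, we obtain a relation $\rel Ar$ between $\sem A\rho$ and $\sem A\sigma$. We let $\rel Xr=r(X)$ and, for valid $a$ and $b$,
\begin{align*}
(a,b)\in\rel{A\To B}r&\iff (a\,x,b\,y)\in\rel Br\text{ for all }(x,y)\in\rel Ar,\\
(a,b)\in\rel{\forall X.A}r&\iff (a,b)\in\rel Ar[X\mapsto s]\text{ for all relations $s$ between PERs}.
\end{align*}
By Reynolds' abstraction theorem, every closed term is related to itself. Each PER is a relation between itself and itself, and the model is \emph{parametric at $A$} if $\rel A\rho=\sem A\rho$ for all $\rho$. It is \emph{parametric} if this holds at every type, closed or not.

\subparagraph*{Dinaturality}
Let $\sem A(\rho,\sigma)$ be the interpretation of $A$ in which negative occurrences of free variables are read in $\rho$ and positive ones in $\sigma$. A morphism of environments $f:\rho\to\sigma$ is a family of morphisms $f_X:\rho(X)\to\sigma(X)$. Given $f:\rho'\to\rho$ and $g:\sigma\to\sigma'$, we define $\map_A(f,g):\sem A(\rho,\sigma)\to\sem A(\rho',\sigma')$ by
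\begin{align*}
\map_X(f,g)&=g_X,\\
\map_{A\To B}(f,g)&=\lambda a.\lambda x.\,\map_B(f,g)\,\big(a\,(\map_A(g,f)\,x)\big),\\
\map_{\forall X.A}(f,g)&=\map_A(f[X\mapsto\id],g[X\mapsto\id]).
\end{align*}
By induction on $A$, this operation respects equality of morphisms, identities and composition. Its code is computable from the codes of $f$ and $g$, and does not depend on the PERs involved.

For an isomorphism $f:\rho\to\sigma$ we write $f_A=\map_A(f^{-1},f):\sem A\rho\to\sem A\sigma$. Then $(gf)_A=g_Af_A$ and $(f_{A\To B}\,a)(f_A\,x)\sim f_B(a\,x)$.

A code $e$ which is valid for $A$ at $\rho$ and at $\sigma$ is \emph{dinatural at} $f:\rho\to\sigma$ if
\[
\map_A(\id,f)\,e\sim\map_A(f,\id)\,e\quad\text{in }\sem A(\rho,\sigma).
\]
When $f$ is an isomorphism, this amounts to $f_A\,e\sim e$ in $\sem A\sigma$.

The clauses for $\map_A$ also define terms of System F. The \emph{dinaturality equations} \cite{BFSS,PA} are
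\begin{equation}\label{eq:din}
\map_A(\id,f)\,(zB)=\map_A(f,\id)\,(zC)\qquad(z:\forall X.A,\quad f:B\To C),
\end{equation}
where $f$ acts at $X$ and identities act elsewhere. We write $\approx$ for the least congruence on terms that contains them together with $\beta\eta$-equivalence. The free theorem for sums used in \cite[Section 5]{PT} is an instance of \eqref{eq:din}.

\section{Changing the Codes}\label{sec:codes}

The first two lemmas adapt the idea of Freyd, Robinson and Rosolini \cite{FRR1,FRR2} that dinaturality for PERs reduces to inclusions and isomorphisms.

\begin{lemma}\label{lem:closure}
Let $e$ be valid for $A$ at all environments of a set $\mathcal E$. The morphisms between members of $\mathcal E$ at which $e$ is dinatural contain the inclusions. They are closed under composition and under inversion of isomorphisms.
\end{lemma}
\begin{proof}
For an inclusion, the two sides of the condition are the same valid code. If $e$ is dinatural at $f$ and at $g$, then
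\[
\map_A(\id,gf)\,e\sim\map_A(f,g)\,e\sim\map_A(gf,\id)\,e .
\]
If $g=f^{-1}$, applying $\map_A(g,g)$ to the condition for $f$ gives the condition for $g$.
\end{proof}

\begin{definition}
A PER is \emph{spare} if its domain is disjoint from some infinite decidable set. It is \emph{roomy} if it is spare or if one of its classes contains an infinite decidable set.
\end{definition}

\begin{lemma}\label{lem:factor}
Every morphism $f:R\to S$ between roomy PERs is a composite of inclusions and inverses of invertible inclusions, all between roomy PERs.
\end{lemma}
\begin{proof}
Suppose that a class of $R$ contains an infinite decidable set $D$, and pick $d\in D$. Removing $D\setminus\{d\}$ from $R$ leaves a spare PER. Its inclusion in $R$ is invertible: the inverse sends $D$ to $d$ and fixes all other numbers. So we may assume that $R$ and $S$ are spare.

Call two PERs \emph{apart} if a decidable set separates their domains and the union of their domains misses an infinite decidable set. Suppose first that $R$ and $S$ are apart. There is a partial recursive $\varphi$ which agrees with $f$ on $|R|$ and is the identity on $|S|$. Let $W$ relate $x,y\in|R|\cup|S|$ when $\varphi x\mathrel S\varphi y$. Then $W$ is spare and includes both $R$ and $S$. The inclusion $S\to W$ has inverse $\varphi$, and $f$ is the inclusion $R\to W$ followed by $\varphi$.

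In general, choose pairwise disjoint infinite decidable sets $D_1,D_1',D_2,D_2'$, the first two missing $|R|$ and the last two missing $|S|$. This can be done by assigning ever larger numbers to the four sets in turn. Copy $R$ to a PER $R'$ along the increasing enumeration of $D_1$, and $S$ to $S'$ along that of $D_2$. Then $f$ factors as $R\to R'\to S'\to S$, and consecutive PERs are apart.
\end{proof}

Changing one variable at a time, we obtain:

\begin{corollary}\label{cor:roomy}
A uniform code is dinatural at $f:\rho\to\sigma$ whenever each $f_X$ is an identity or has roomy source and target.
\end{corollary}

The intersections in $\PER$ also range over PERs that are not roomy, such as $\DN$. For these the corollary is false, as Section~\ref{sec:one} will show. The next lemma recovers what we need.

\begin{lemma}\label{lem:path}
Let $e$ be uniform of type $A_1\To\dots\To A_n\To X$. Let $f:\rho\to\sigma$ be an isomorphism such that $\sigma(Y)$ is spare whenever $f_Y$ is not an identity. Let $a_i$ be valid for $A_i$ at $\rho$, let $b_i\sim f_{A_i}\,a_i$, and put
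\[
y=e\,a_1\cdots a_n,\qquad y'=f_X^{-1}(e\,b_1\cdots b_n).
\]
\begin{enumerate}
\item[i.] For every morphism $o:\rho(X)\to\DN$ we have $o\,y=o\,y'$.
\item[ii.] If $f_Y$ is an identity for all $Y\neq X$, then $y\sim y'$ in $\rho(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $w\in\NN$, let $j_w(m)=2m$ if machine $w$ halts within $m$ steps, and $j_w(m)=m$ otherwise. This is a computable injection. If $w\notin K$ it is the identity, and if $w\in K$ its range misses all large odd numbers.

Let $\rho_w(Y)$ be the image of $\rho(Y)$ under $j_w$ when $f_Y$ is not an identity, and $\rho(Y)$ otherwise. We have an isomorphism $g^w:\rho\to\rho_w$, and codes for $g^w$ and its inverse are computable from $w$. Since $e$ is uniform, the function
\[
v(w)=(g^w_X)^{-1}\big(e\,(g^w_{A_1}a_1)\cdots(g^w_{A_n}a_n)\big)
\]
is total and computable. If $w\notin K$, then $g^w$ is the identity of $\rho$, so $v(w)\sim y$. If $w\in K$, then Corollary~\ref{cor:roomy} applies to $f\circ(g^w)^{-1}:\rho_w\to\sigma$, so $v(w)\sim y'$.

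For i., the computable function $o\circ v$ has value $o\,y'$ on $K$ and $o\,y$ elsewhere. As $K$ is undecidable, these values are equal.

For ii., suppose that $y\not\sim y'$. Then $K=v^{-1}(v(K))$, so the recursively enumerable set $v(K)$ is infinite, and it has an infinite decidable subset. This subset lies in the class of $y'$, and thus $\rho(X)$ is roomy. But then Corollary~\ref{cor:roomy} applies to $f$ itself and gives $y\sim y'$, a contradiction.
\end{proof}

\section{Definability at Positive Types}\label{sec:def}

As in the definability proofs of game semantics \cite{Abramsky,AL}, we uncover a normal form one head variable at a time. The work lies in showing that an arbitrary uniform code has a head variable.

\begin{lemma}[decomposition]\label{lem:dec}
Let $e$ be uniform of type $N_1\To\dots\To N_n\To X$, where $N_i=P_{i1}\To\dots\To P_{ik_i}\To Y_i$. There are an index $h$ with $Y_h=X$ and, for $1\le j\le k_h$, uniform codes $e_j$ of type $N_1\To\dots\To N_n\To P_{hj}$, such that
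\[
e\,\vec a\sim a_h\,(e_1\,\vec a)\cdots(e_{k_h}\,\vec a)\quad\text{in }\rho(X)
\]
for every $\rho$ and all $\vec a=a_1,\dots,a_n$ valid for $N_1,\dots,N_n$ at $\rho$.
\end{lemma}
\begin{proof}
Let $H=\{i\in\{1,\dots,n\}\mid Y_i=X\}$. We use $\pr{0,x}$ to represent an element $x$ of type $X$. For $i\in H$ we use $\pr{i,\theta}$ to represent a suspended call of $a_i$ whose $j$-th argument is $\theta\,j$. Accordingly, define codes $\var$ and $\val$ by
\[
\var\,x=\pr{0,x},\qquad \val\,\pr{0,x}=x,\qquad
\val\,\pr{i,\theta}=a_i\,(\theta\,1)\cdots(\theta\,k_i)\quad(i\in H),
\]
with $\val$ undefined on other inputs. For a type $B$, put ${\downarrow_B}=\map_B(\var,\val)$ and ${\uparrow_B}=\map_B(\val,\var)$, where $\var$ and $\val$ act at $X$ and identities act elsewhere. Suppose that $Z$ is a PER for which $\var:\rho(X)\to Z$ and $\val:Z\to\rho(X)$ are morphisms. Then $\downarrow_B$ is a morphism $\sem B\rho[X\mapsto Z]\to\sem B\rho$, and $\uparrow_B$ is a morphism in the opposite direction. Now let
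\[
b_i=\begin{cases}
\lambda x_1\dots x_{k_i}.\ \pr{i,\ \lambda j.\,{\downarrow_{P_{ij}}}\,x_j}&\text{if }i\in H,\\
{\uparrow_{N_i}}\,a_i&\text{if }i\notin H,
\end{cases}
\qquad\quad c(\vec a)=e\,b_1\cdots b_n .
\]
The partial function $c$ is recursive, and its definition does not mention $\rho$. We fix $\rho$ and valid $\vec a$, and establish three facts about $c(\vec a)$.

\medskip\noindent\emph{Step 1: the recorded arguments are valid.}
Let $Z_1$ be the PER consisting of the following pairs:
\begin{itemize}
\item $(\pr{0,x},\pr{0,x'})$, where $x\sim x'$ in $\rho(X)$;
\item $(\pr{i,\theta},\pr{i,\theta'})$, where $i\in H$ and $\theta\,j\sim\theta'j$ in $\sem{P_{ij}}\rho$ for $1\le j\le k_i$.
\end{itemize}
This PER depends on $\rho$ but not on $\vec a$. Since the $a_i$ are valid, $\var$ and $\val$ are morphisms between $\rho(X)$ and $Z_1$. Hence each $b_i$ is valid for $N_i$ at $\rho_1=\rho[X\mapsto Z_1]$. Replacing $\vec a$ by an equivalent tuple $\vec a\,'$ leaves the morphism $\val:Z_1\to\rho(X)$ unchanged, and therefore replaces each $b_i$ by an equivalent code. Thus
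\begin{equation}\label{eq:arg}
\vec a\sim\vec a\,'\quad\text{implies}\quad c(\vec a)\sim c(\vec a\,')\text{ in }Z_1 .
\end{equation}

\medskip\noindent\emph{Step 2: the record has the right value.}
Let $Z_2$ relate $z$ and $z'$ when $\val\,z\sim\val\,z'$ in $\rho(X)$. It is spare, as its domain contains no pair $\pr{n+1,m}$. The morphism $\var:\rho(X)\to Z_2$ is an isomorphism with inverse $\val$.

At $\rho[X\mapsto Z_2]$ we have $b_i\sim{\uparrow_{N_i}}a_i$ for all $i$. Indeed, if $i\in H$ and $\vec x$ is valid, then $\val$ sends both $b_i\,\vec x$ and $({\uparrow_{N_i}}a_i)\,\vec x$ to $a_i\,({\downarrow_{P_{i1}}}x_1)\cdots({\downarrow_{P_{ik_i}}}x_{k_i})$. The class of this element depends only on the classes of the $x_j$. By Lemma~\ref{lem:path}.ii,
\begin{equation}\label{eq:val}
e\,\vec a\sim\val\,c(\vec a)\quad\text{in }\rho(X).
\end{equation}

\medskip\noindent\emph{Step 3: the head is constant.}
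Let $t_i=i$ for $i\in H$ and $t_i=0$ otherwise. Consider the environment
\[
\kappa(X)=\{(\pr{i,\theta},\pr{i,\theta'})\mid i\in H,\ \theta,\theta'\in\NN\},\qquad
\kappa(Y)=\NN\times\NN\quad(Y\neq X).
\]
The codes $d^0_i=\lambda x_1\dots x_{k_i}.\pr{t_i,0}$ are valid for $N_i$ at $\kappa$. So $h=\pi_1(e\,d^0_1\cdots d^0_n)$ is defined and belongs to $H$. It depends neither on $\rho$ nor on $\vec a$. We claim that
\begin{equation}\label{eq:tag}
\pi_1(c(\vec a))=h .
\end{equation}

To compare $\rho_1$ with $\kappa$, we suspend the elements of the remaining type variables too. Let $\sigma(X)=Z_1$. For $Y\neq X$, let $\sigma(Y)$ consist of the pairs $(\pr{0,\theta},\pr{0,\theta'})$ with $\theta\,0\sim\theta'0$ in $\rho(Y)$. These PERs $\sigma(Y)$ are spare. We have an isomorphism $f:\rho_1\to\sigma$ given by $f_X=\id$ and $f_Y=\lambda x.\pr{0,\lambda z.x}$. Put
\[
b_i'=f_{N_i}\,b_i,\qquad d_i=\lambda x_1\dots x_{k_i}.\ \pr{t_i,\ \lambda z.\,(\pi_2(b'_i\,\vec x))\,z}.
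\]
If $\vec x$ is valid at $\sigma$, then $b'_i\,\vec x$ has the form $\pr{t_i,\theta}$. The class of such a pair in $\sigma(Y_i)$ depends only on the partial function computed by $\theta$. Hence $d_i\sim b'_i$ at $\sigma$. Lemma~\ref{lem:path}.i, applied to the morphism $\pi_1:Z_1\to\DN$, now gives $\pi_1(c(\vec a))=\pi_1(e\,d_1\cdots d_n)$.

On the other hand, $d_i\,\vec x$ is defined and has first component $t_i$ for \emph{all} numbers $\vec x$. So $d_i\sim d_i^0$ at $\kappa$, whence $\pi_1(e\,d_1\cdots d_n)=h$. This proves \eqref{eq:tag}.

\medskip
Finally, let $e_j=\lambda a_1\dots a_n.\,(\pi_2(c(\vec a)))\,j$. By \eqref{eq:arg} and \eqref{eq:tag}, this code is uniform of the required type. By \eqref{eq:val} and \eqref{eq:tag}, we have $e\,\vec a\sim a_h\,(e_1\,\vec a)\cdots(e_{k_h}\,\vec a)$.
\end{proof}

\begin{theorem}\label{thm:def}
Let $P$ be a positive type and let $e$ be uniform of type $P$. There is a unique long normal form $t:P$ without free term variables such that $e\sim t$ in $\sem P\rho$ for all $\rho$.
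\end{theorem}
\begin{proof}
Write
\[
P=\forall\vec X_0.\,N_1\To\forall\vec X_1.\,N_2\To\dots\To\forall\vec X_n.X,\qquad
P^\flat=N_1\To\dots\To N_n\To X .
\]
The operation $R\To(-)$ preserves nonempty intersections, so $\bigcap_\rho\sem P\rho=\bigcap_\rho\sem{P^\flat}\rho$. Moreover, inserting type abstractions turns a long normal form of type $P^\flat$ without free term variables into one of type $P$ with the same erasure.

We measure a code by running it on inputs that count. Let $\nu$ send every variable to $\DN$. By induction on types, define codes $m_N\in|\sem N\nu|$ and morphisms $s_P:\sem P\nu\to\DN$ as follows:
\[
m_{P_1\To\dots\To P_k\To Y}=\lambda x_1\dots x_k.\ 1+\sum_{j=1}^k s_{P_j}(x_j),
\qquad s_P(x)=x\,m_{N_1}\cdots m_{N_n}.
\]
The second clause makes sense because $\sem P\nu\subseteq\sem{P^\flat}\nu$.

We prove existence, for all $P$ at once, by induction on the natural number $s_P(e)$. Lemma~\ref{lem:dec}, applied at $P^\flat$, yields $h$ and uniform codes $e_j$ of the positive types $Q_j=N_1\To\dots\To N_n\To P_{hj}$. Taking $\rho=\nu$ and $a_i=m_{N_i}$ in that lemma, we find
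\[
s_P(e)=1+\sum_j s_{P_{hj}}(e_j\,m_{N_1}\cdots m_{N_n})=1+\sum_j s_{Q_j}(e_j).
\]
By the induction hypothesis, each $e_j$ is equivalent at all $\rho$ to a long normal form $\lambda\vec x.u_j:Q_j$. Let $t=\lambda\vec x.\,x_h\,u_1\cdots u_{k_h}$. Then $e\,\vec a\sim t\,\vec a$ for all valid $\vec a$. As both codes are uniform, $e\sim t$ at all $\rho$.

For uniqueness we use Statman's theorem \cite{Statman}: closed simply typed terms which are equal in the full type hierarchy over every finite set are $\beta\eta$-equal. Let $\overline A$ be the simple type obtained from $A$ by deleting all quantifiers and identifying all variables. Let $\rho$ send every variable to the equality on $\{0,\dots,m\}$. A simultaneous induction gives $\sem P\rho\subseteq\sem{\overline P}\rho$ and $\sem{\overline N}\rho\subseteq\sem N\rho$. At this $\rho$ each simple type has finitely many classes, which can be told apart computably. The simple types therefore form the full hierarchy over $\{0,\dots,m\}$.

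It follows that two long normal forms equivalent to $e$ have $\beta\eta$-equal erasures at type $\overline P$. These erasures are themselves long normal forms, so they coincide. Since the two terms contain no type application, each is determined by its erasure and its type.
\end{proof}

\begin{corollary}\label{cor:pos}
Let $P$ be a closed positive type.
\begin{enumerate}
\item[i.] The classes of $\sem P$ are in bijection with the closed terms of type $P$ up to $\beta\eta$. In particular, \textup{(Eq)} is decidable at positive types.
\item[ii.] The model $\PER$ is parametric at $P$.
\item[iii.] It is decidable, given $P$, whether $\sem P$ is empty.
\end{enumerate}
\end{corollary}
\begin{proof}
Claim i.\ restates the theorem. For ii., every element is equivalent to a term and terms are related to themselves, so $\sem P\subseteq\rel P$. For the converse, a simultaneous induction on the two grammars gives $\rel{P'}\rho\subseteq\sem{P'}\rho$ for all positive $P'$ and $\sem N\rho\subseteq\rel N\rho$ for all negative $N$. In the case of $\forall$ one takes each PER as a relation on itself. Claim iii.\ follows from i., since inhabitation of positive types in System F is decidable \cite{DJ}.
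\end{proof}

\section{One Negative Quantifier Breaks Parametricity}\label{sec:one}

Consider the following closed type, whose only negative quantifier is $\forall X$, and two $\Fat$-terms of that type:
\begin{gather*}
C=\forall I.\forall Y.\ (I\To I)\To\big(\forall X.(I\To X)\To(X\To I)\To Y\big)\To Y,\\
u=\Lambda IY.\lambda fk.\ k\,I\,\id\,f,\qquad v=\Lambda IY.\lambda fk.\ k\,I\,f\,\id .
\end{gather*}
The dinaturality equation for $k$ and $f$ gives $u\approx v$.

\begin{theorem}\label{thm:one}
The pair $(u,v)$ belongs to $\rel C$ but not to $\sem C$. Hence $\PER$ is not parametric at $C$, and it does not validate the dinaturality equations.
\end{theorem}
\begin{proof}
Take relations $r_I,r_Y$ and related pairs $(f,f')$ and $(k,k')$. Let $s$ relate two elements $x,x'$ of the respective interpretations of $I$ when $(f\,x,x')\in r_I$. With $X\mapsto s$, the pair $(\id,f')$ is related at $I\To X$ and the pair $(f,\id)$ is related at $X\To I$. Thus $(k\,\id\,f,\ k'f'\,\id)\in r_Y$, which proves the first claim.

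For the second claim, interpret $I$ by $\DN$ and $f$ by the successor function. Let
\[
G=\{\pr{a,b}\mid a\text{ computes the identity and }b\text{ computes the successor}\}.
\]
Interpret $Y$ by the PER whose two classes are $G$ and $\NN\setminus G$, and let $k=\lambda ab.\pr{a,b}$.

We check that $k$ is valid. Let $R$ be any PER, let $a\sim a'$ in $\DN\To R$ and $b\sim b'$ in $R\To\DN$, and suppose that $\pr{a,b}\in G$. Since $a$ is surjective, $|R|=\NN$. Since $b$ is injective, $R=\DN$. So $a'$ and $b'$ compute the same functions as $a$ and $b$, and $\pr{a',b'}\in G$. By symmetry, $k\,a\,b$ and $k\,a'\,b'$ always lie in the same class.

Now $u\,f\,k=\pr{\id,f}$ belongs to $G$, while $v\,f\,k=\pr{f,\id}$ does not.
\end{proof}

\begin{remark}
The proof works over any partial combinatory algebra with at least two elements. It is enough to replace the successor with the injective map $x\mapsto\mathsf K\,x$.
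\end{remark}

\section{Dinaturality is Weaker than Parametricity}\label{sec:din}

One may object that Theorem~\ref{thm:one} rests on an accident of coding, since $\DN$ is isomorphic to a PER with many unused codes. We now remove the accident.

Let $\PERo$ be defined like $\PER$, except that environments and quantifiers range over roomy PERs only. Every PER has a roomy copy on the even numbers, so no PER is lost up to isomorphism.

\begin{proposition}\label{prop:model}
$\PERo$ is a model of System F in which $\approx$-equivalent terms are equal.
\end{proposition}
\begin{proof}
Soundness for typing and $\beta\eta$ is proved as for $\PER$, provided that every type denotes a roomy PER. A type $\forall\vec X.Y$ denotes $\rho(Y)$ or the empty PER, which is spare. A type $\forall\vec X.A\To B$ denotes an intersection of PERs of the form $R\To S$. If it has an element $a$, the class of $a$ contains all indices of the function computed by $a$. By the padding lemma, this class contains an infinite decidable set.

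In an instance of \eqref{eq:din}, the term $f$ denotes a morphism between roomy PERs, and $z$ is valid for $A$ at every roomy value of $X$. The proof of Lemma~\ref{lem:closure} applies unchanged to $\PERo$, and we conclude by Lemma~\ref{lem:factor}.
\end{proof}

We compare this model with the \emph{parametric model} of \cite{BFSS}. There, $\sem{\forall X.A}\rho$ keeps only those elements of the intersection that are related to themselves by $\rel{\forall X.A}\rho$, and the other clauses of Section~\ref{sec:pre} are unchanged. It is a parametric model of System F in which $\mathbf t\neq\mathbf f$. Closed terms that are equal in it are therefore contextually equivalent.

Let $I$ be a type variable and put
\[
M(X)=\forall Z.\,Z\To(\neg X\To Z)\To Z,\qquad
T(X)=(\neg X\To I)\To(I\To M(X))\To\Bool .
\]
The type $M(X)$ encodes $1+\neg X$. Think of $\alpha:I\To M(X)$ as a table, whose entries can be filled only if $X$ is empty. Think of $u:\neg X\To I$ as a pointer into the table, which can be read only if $X$ is empty. Given $n:\neg U$, define
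\begin{align*}
\test&=\lambda u\alpha.\Lambda Z.\lambda yz.\ \alpha\,(u\,n)\,Z\,y\,(\lambda x.z)&&:\ T(U),\\
\triv&=\lambda u\alpha.\ \mathbf t&&:\ T(I).
\end{align*}
The term $\test$ follows the pointer and reports whether the entry is blank, while $\triv$ always reports that it is. Our two terms are
\[
p=\Lambda IUY.\lambda n\,i\,k.\ k\,U\,\test,\qquad q=\Lambda IUY.\lambda n\,i\,k.\ k\,I\,\triv .
\]
Both are closed $\Fat$-terms of type $\forall IUY.\ \neg U\To I\To(\forall X.T(X)\To Y)\To Y$.

In all three models $\bot$ denotes the empty PER. So $\neg X$ denotes $\NN\times\NN$ when $X$ is empty, and the empty PER otherwise. Once $I$ is fixed, $T(X)$ has therefore just two possible denotations. We call them $T_0$, for empty $X$, and $T_1$, for nonempty $X$.

\begin{lemma}\label{lem:equal}
The terms $p$ and $q$ are equal in the parametric model.
\end{lemma}
\begin{proof}
Fix PERs for $I,U,Y$ and valid $n,i,k$. Because of $n$ and $i$, the PER $U$ is empty and $I$ is not. Let $r$ assign to $X$ the empty relation between $U$ and $I$, and to the variables $I$ and $Y$ their own PERs. As $k$ is related to itself, it suffices to show that $(\test,\triv)\in\rel{T(X)}r$.

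Let $(u,u')$ and $(\alpha,\alpha')$ be related arguments, and let $l=u\,n\in|I|$. Then $(\alpha\,l,\alpha'l)\in\rel{M(X)}r$. Take a PER $Z$ and $y,z\in|Z|$, and let $s$ be the relation $[y]\times[y]$, where $[y]$ is the class of $y$. The relation $\rel{\neg X}r$ is empty, since $\neg I$ is empty. So $\lambda x.z$ is related to itself at $\neg X\To Z$, and it follows that $\alpha\,l\,y\,(\lambda x.z)\in[y]$. Thus $\test\,u\,\alpha\sim\mathbf t$, and $\mathbf t$ is related to $\triv\,u'\alpha'=\mathbf t$.
\end{proof}

A uniform $k$ must agree on two implementations if they have a code in common. Here they have none. A common code would have to scan the whole table before knowing whether it is safe to read the pointer.

\begin{lemma}\label{lem:nocode}
In $\PER$ or in $\PERo$, let $I$ be equality on the even numbers, let $U$ be empty and let $n=0$. Then the class of $\test$ in $T_0$ is disjoint from $|T_1|$.
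\end{lemma}
\begin{proof}
Suppose that $g$ belongs to both sets. The code $\none=\lambda yj.y$ is valid for $M(X)$ at every $X$. The code $\some=\lambda yj.j\,0$ is valid for $M(X)$ when $X$ is empty. Let $u_*=\lambda x.0$ and $\alpha_*=\lambda l.\none$. Since $g\sim\test$ in $T_0$, we have $g\,u_*\alpha_*\sim\mathbf t$. For $w\in\NN$ define
\begin{align*}
\alpha_w&=\lambda l.\ \text{$\some$ if machine $w$ halts within $l$ steps, and $\none$ otherwise},\\
u_w&=\lambda x.\ \text{the least even $l$ such that machine $w$ halts within $l$ steps}.
\end{align*}

If $w\in K$, these are valid arguments for $T_0$. Hence $g\,u_w\alpha_w\sim\test\,u_w\alpha_w\sim\mathbf f$.

If $w\notin K$, we regard them as arguments for $T_1$. Then $\alpha_w\sim\alpha_*$. Also $u_w\sim u_*$, because all codes are equivalent in $\emptyset\To I$. Since $g\in|T_1|$, we obtain $g\,u_w\alpha_w\sim g\,u_*\alpha_*\sim\mathbf t$.

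So the computable function $w\mapsto g\,u_w\,\alpha_w\,0\,2$ has value $2$ on $K$ and $0$ elsewhere, which is impossible.
\end{proof}

\begin{theorem}\label{thm:din}
The $\Fat$-terms $p$ and $q$ are equal in the parametric model, and thus contextually equivalent in System F. They are different in both $\PER$ and $\PERo$. Consequently $p\not\approx q$. Moreover, $\PERo$ validates all dinaturality equations but is not parametric.
\end{theorem}
\begin{proof}
The first claim is Lemma~\ref{lem:equal}. For the second, take $I,U,n$ as in Lemma~\ref{lem:nocode}, and let $G$ be the class of $\test$ in $T_0$. Interpret $Y$ by the PER with classes $G$ and $\NN\setminus G$, which is roomy by padding.

The code $k=\id$ is valid for $\forall X.T(X)\To Y$. Indeed, $T_0$-equivalent codes lie on the same side of $G$, and all of $|T_1|$ lies outside $G$. But $p\,n\,0\,k=\test\in G$, whereas $q\,n\,0\,k=\triv\in|T_1|$. So $p$ and $q$ differ, and $p\not\approx q$ by Proposition~\ref{prop:model}.

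Finally, the argument of Lemma~\ref{lem:equal} shows that $\test$ and $\triv$ are related in $\PERo$ as well. Hence the valid code $k$ is not related to itself, and $\PERo$ is not parametric at $\forall X.T(X)\To Y$.
\end{proof}

Equality in $\PER$ also differs in complexity from the other congruences. The relation $\approx$ is $\Sigma^0_1$ and contextual equivalence is $\Pi^0_1$, whereas a variant of our example gives the following (see App.~\ref{app}).

\begin{proposition}\label{prop:sigma}
Equality of closed terms of System F in $\PER$ is $\Sigma^0_2$-hard.
\end{proposition}

\section{Conclusion}

\subparagraph*{Related works}
Theorem~\ref{thm:def} extends the results of \cite{Freyd,HRR}. For algebraic types one can restrict a PER to the subalgebra generated by the inputs. With higher-order inputs this is no longer possible, since shrinking a PER changes which functions the inputs must accept. The pattern of a decomposition lemma followed by a finiteness argument comes from game semantics. It was axiomatized by Abramsky \cite{Abramsky} and used for ML types in \cite{AL}, where decomposition rests on the very limited power of the realizers. Lemma~\ref{lem:dec} obtains it for arbitrary recursive functions.

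When realizers are untyped $\lambda$-terms, completeness for positive types is known \cite{FN}, and Pistone \cite{Pistone} related it to parametricity and dinaturality. In that setting a realizer is already a term and can be applied to fresh variables. Neither is true of a Kleene index.

The role of invariance under isomorphisms was identified in \cite{FRR1,FRR2}. Lemmas~\ref{lem:closure} and~\ref{lem:factor} and Proposition~\ref{prop:model} are variants of ideas from that work. Theorem~\ref{thm:one} is an elementary consequence of the lack of such invariance, and some form of it may be folklore. We include it to show that Corollary~\ref{cor:pos} is tight. Theorem~\ref{thm:din} does not depend on this defect. The step-counting arguments in Lemmas~\ref{lem:path} and~\ref{lem:nocode} are of the kind familiar from the Rice--Shapiro and Kreisel--Lacombe--Shoenfield theorems \cite{Rogers}.

Plotkin and Abadi \cite{PA} derive dinaturality from parametricity, and Voigtl\"ander \cite{Voigt} proposes it as a simple route to free theorems. Theorem~\ref{thm:din} shows that this route misses some equations between closed terms, even if dinaturality is used at all types.

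\subparagraph*{Future work}
Our positive results concern codes that are uniform in all their type variables. They do not cover types such as $\forall X.((X\To\Bool)\To X)\To X$, where a data type occurs negatively. On the other hand, both of our counterexamples observe the result in a PER whose two classes cannot be separated computably. We leave open whether parametricity can also be refuted by an observation with values in $\Bool$. We also do not know the exact complexity of equality in $\PER$, or whether it is arithmetical.

\appendix
\section{Proof of Proposition~\ref{prop:sigma}}\label{app}

Finiteness of a primitive recursive set $D\subseteq\NN$ is $\Sigma^0_2$-hard, as one sees by taking the set of stages at which a recursively enumerable set receives a new element. From a description of $D$ we can compute a closed term $c:\Nat\To\Bool$ with $c\,\overline m\simeq_{\beta\eta}\mathbf t$ exactly for $m\in D$, where $\overline m$ is the Church numeral.

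In the notation of Section~\ref{sec:din}, take $I=\Nat$, $U=\bot$ and $n=\id$, and define
\begin{gather*}
\test_c=\lambda u\alpha.\Lambda Z.\lambda yz.\ c\,(u\,n)\,Z\,(\test\,u\,\alpha\,Z\,y\,z)\,y,\\
p_c=\Lambda Y.\lambda k.\,k\,\bot\,\test_c,\qquad q'=\Lambda Y.\lambda k.\,k\,\Nat\,\triv .
\end{gather*}
Thus $\test_c$ behaves like $\test$ if the pointer lies in $D$, and returns $\mathbf t$ otherwise. We show that $p_c$ and $q'$ are equal in $\PER$ iff $D$ is finite. By Theorem~\ref{thm:def}, the types $\Nat$ and $\Bool$ contain only the numerals and the two booleans.

Suppose that $D$ is infinite. We repeat the proof of Lemma~\ref{lem:nocode} for $\test_c$, with numerals in place of even numbers. The pointer $u_w$ now returns $\overline m$ for the least $m\in D$ such that machine $w$ halts within $m$ steps. This search terminates for every $w\in K$. So the class of $\test_c$ in $T_0$ is disjoint from $|T_1|$, and $p_c$ differs from $q'$ as in Theorem~\ref{thm:din}.

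Suppose that $D$ is finite, and let
\[
g=\lambda u\alpha.\ \text{$\mathbf t$ if $\alpha\,\overline m\,0\,(\lambda x.1)=0$ for all $m\in D$, and $\test_c\,u\,\alpha$ otherwise}.
\]
If $X$ is nonempty, then $\neg X$ is empty. Instantiating $M(X)$ at the PER $\{(0,0)\}$ shows that all the tests succeed for valid $\alpha$. So $g\sim\triv$ in $T_1$.

If $X$ is empty, instantiating $M(X)$ at $\DN$ shows that the tests terminate. When they all succeed, $\test_c\,u\,\alpha\sim\mathbf t$. Indeed, either the pointer lies outside $D$, or the boolean $\test\,u\,\alpha$ returns $0$ on the arguments $0$ and $1$. So $g\sim\test_c$ in $T_0$.

Hence $k\,\test_c\sim k\,g\sim k\,\triv$ for every $Y$ and every valid $k$, and $p_c$ equals $q'$.\qed

\end{document}
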